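\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Durfee symbols with arbitrarily many marks]{On Durfee symbols with arbitrarily many marks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews asked for the asymptotic behavior of the number $\mathcal{D}_k(n)$ of $k$-marked Durfee symbols of $n$. Bringmann answered this for $k=2$, and Bringmann, Mahlburg, and Rhoades for each fixed $k$. We give one asymptotic formula which is uniform in the number of marks. We then show that $\mathcal{D}_1(n),\dots,\mathcal{D}_n(n)$ is strictly log-concave for all large $n$. The corresponding determinant inequality of order $3$ turns out to be false: it fails, asymptotically, exactly when $k/\log n$ lies between $1/\log 81$ and $1/\log 4$. This is a special case of a rule for the signs of the Toeplitz determinants of any order, in terms of a Young diagram that changes with $k/\log n$.
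\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Write $p(n)$ for the number of partitions of $n$, and put
\begin{equation*}
P(q):=\sum_{n=0}^{\infty}p(n)\,q^n=\prod_{m=1}^{\infty}\frac{1}{1-q^m}.
\end{equation*}
From the modular transformation law of this product, Hardy and Ramanujan obtained
\begin{equation}\label{HR}
p(n)\sim\frac{1}{4\sqrt3\,n}\,e^{\pi\sqrt{2n/3}}\qquad\text{as } n\to\infty.
\end{equation}

In his work on Ramanujan's congruences, Dyson \cite{Dy} sorted partitions by their \textit{rank}, the difference between the largest part and the number of parts. Let $N(m,n)$ count the partitions of $n$ of rank $m$. Andrews \cite{An} discovered that the \textit{symmetrized moment}
\begin{equation*}
\eta_{2k}(n):=\sum_{m\in\Z}\binom{m+k-1}{2k}N(m,n)
\end{equation*}
equals the number $\mathcal{D}_{k+1}(n)$ of $(k+1)$-marked Durfee symbols of $n$. For $n\geq1$ it is nonzero exactly when $0\leq k\leq n-1$, and $\eta_0(n)=p(n)$. These numbers thus form a triangle whose first column is the partition function.

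Andrews asked for congruences and for asymptotics. Bringmann \cite{Br} obtained both for $\eta_2(n)$ by completing its generating function to a harmonic weak Maass form of weight $\frac32$. In particular she showed that $\eta_2(n)\sim np(n)$. Bringmann, Garvan, and Mahlburg \cite{BGM} extended the modularity to all $k$. Bringmann, Mahlburg, and Rhoades \cite{BMR1,BMR2} then found the asymptotics of each individual moment. Their result gives, for fixed $k$,
\begin{equation}\label{fixedk}
\eta_{2k}(n)\sim c_k\left(\frac{6n}{\pi^2}\right)^kp(n),\qquad c_k:=2\left(1-2^{1-2k}\right)\zeta(2k).
\end{equation}

These results treat the triangle one column at a time. For the numbers $N(m,n)$ much is also known along rows. Dousse and Mertens \cite{DM} gave asymptotics in which $m$ grows with $n$, and Bringmann, Man, and Rolen \cite{BMaR} proved unimodality in $m$. Log-concavity in $m$, away from the ends, is due to Zhou \cite{Zh} for large $n$ and to Mao, Shi, and Zhu \cite{MSZ} in the full conjectured range. Here we study the rows of Andrews' triangle.

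To state our first result, let $1\leq k\leq n-2$ and put $r:=n-k-1$. With $\sigma_1(N):=\sum_{d|N}d$, let $\rho$ be the unique number in $(0,1)$ satisfying the first of the following equations, and define $V$ by the second:
\begin{equation}\label{saddle}
\sum_{N=1}^{\infty}\left(2k+\sigma_1(N)\right)\rho^N=r,\qquad
V:=\sum_{N=1}^{\infty}\left(2k+\sigma_1(N)\right)N\rho^N.
\end{equation}

\begin{theorem}\label{asymptheorem}
As $n\to\infty$ we have, uniformly for $1\leq k\leq n-2$,
\begin{equation*}
\eta_{2k}(n)\sim\frac{c_k}{2}\cdot\frac{(1+\rho)\,P(\rho)}{\rho^{r}\,(1-\rho)^{2k}}\cdot\sqrt{\frac rV}\cdot\frac{r^re^{-r}}{r!}.
\end{equation*}
\end{theorem}

In particular ranges the formula becomes explicit. Let $\mu_{2k}(n)$ be Garvan's symmetrized crank moment \cite{Ga}, which is defined like $\eta_{2k}(n)$ with the crank in place of the rank.

\begin{corollary}\label{asympcorollary}
Let $k\geq1$ and $n\to\infty$.
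\begin{enumerate}
\item If $k=o\left(n^{3/8}\right)$, then
\begin{equation*}
\eta_{2k}(n)\sim c_k\left(\frac{6n}{\pi^2}\right)^kp(n)\,\exp\left(-\frac{\sqrt6\,k^2}{\pi\sqrt n}\right).
\end{equation*}
\item If $k/n\to\alpha\in(0,1)$, then
\begin{equation*}
\eta_{2k}(n)\sim\frac{2}{1+\alpha}\,P\left(\frac{1-\alpha}{1+\alpha}\right)\binom{n+k-2}{2k-1}.
\end{equation*}
\item If $n-k\to\infty$, then $\eta_{2k}(n)\sim\rho\,\mu_{2k}(n)$. In this range the rank and crank moments are asymptotically equal if and only if $k=o(n)$.
\end{enumerate}
\end{corollary}

\begin{remark}
By (1), formula (\ref{fixedk}) remains true for $k=o(n^{1/4})$ and breaks down when $k$ has order $n^{1/4}$. For fixed $k$, the asymptotic equality in (3) was conjectured in \cite{BM1} and proved in \cite{BMR1}.
\end{remark}

We now turn to inequalities.

\begin{theorem}\label{concavetheorem}
For all sufficiently large $n$ we have
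\begin{equation*}
\mathcal{D}_k(n)^2>\mathcal{D}_{k-1}(n)\,\mathcal{D}_{k+1}(n)\qquad(2\leq k\leq n).
\end{equation*}
Hence $\mathcal{D}_k(n)$ is unimodal in $k$. Its maximum occurs at $k\sim n/\sqrt5$.
\end{theorem}

Log-concavity is the case $d=2$ of the positivity of the Toeplitz determinants
\begin{equation*}
\Delta_d(k,n):=\det\left(\eta_{2(k+d-1+a-b)}(n)\right)_{0\leq a,b<d}\qquad(0\leq k\leq n-d).
\end{equation*}
For $p(n)$ itself, the Tur\'an inequalities of every order hold for large $n$ \cite{GORZ}, so one might expect all the $\Delta_d(k,n)$ to be eventually positive. This is not so.

For $k\geq1$, attach to each \textit{cell} $(j,s)$ with integers $j\geq1$ and $s\geq0$ the \textit{weight}
\begin{equation*}
w(j,s):=j^{-2k}\,n^{-s/2}.
\end{equation*}
List the weights as $w_1\geq w_2\geq\cdots$, and let $\Lambda_d$ be the set of cells belonging to the first $d$ of them. Since $w$ decreases strictly in both variables, $\Lambda_d$ is a Young diagram.

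\begin{theorem}\label{signtheorem}
For every $d\geq1$ there is a $\delta>0$ with the following property. If $n$ is sufficiently large, $1\leq k\leq n-d$, and $w_{d+1}\leq\delta\,w_d$, then $\Delta_d(k,n)$ is nonzero and has the sign
\begin{equation*}
(-1)^{\frac{d(d-1)}{2}}\prod_{(j,s)\in\Lambda_d}(-1)^{j-1+s}.
\end{equation*}
\end{theorem}

\begin{corollary}\label{signcorollary}
Let $\epsilon>0$, let $n$ be sufficiently large, and let $0\leq k\leq n-3$. Then $\Delta_3(k,n)<0$ if
\begin{equation*}
\frac{1}{\log81}+\epsilon\leq\frac{k}{\log n}\leq\frac{1}{\log4}-\epsilon,
\end{equation*}
whereas $\Delta_3(k,n)>0$ if $\frac{k}{\log n}\leq\frac{1}{\log81}-\epsilon$ or $\frac{k}{\log n}\geq\frac{1}{\log4}+\epsilon$.
\end{corollary}

\textit{Two remarks.}

\noindent 1)
The proofs combine three known ideas. These are Hayman's form of the saddle point method \cite{Ha}, the use of the Lambert series for rank moments directly near $q=1$ as in \cite{BM2}, and Heine's integral for Hankel determinants (see Chapter II of \cite{Sz}). Heine's integral displays the cancellation in a determinant inside the integrand, so that first order asymptotics suffice. We do not compute how large $n$ has to be.

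\noindent 2)
Our results concern only the analytic half of Andrews' questions, and they fall short of the main open problems of the subject, which are arithmetic. For instance, $p(n)$ is known to meet every residue class infinitely often for moduli coprime to $6$ \cite{Ch}, and to take each parity $\gg X^{4/5}/\log X$ times up to $X$ \cite{Wa}. It is not known whether $3\mid p(n)$ infinitely often, nor whether either parity has positive lower density. We make no progress on these questions.

\smallskip
Section \ref{CombiSection} records the generating functions and treats the right edge of the triangle. In Section \ref{IntSection} we derive an integral representation, with estimates that are uniform in $k$. Section \ref{AsympSection} contains the proofs of the asymptotic formulas, and Section \ref{DetSection} those of the inequalities.

\section{Some combinatorial results on marked Durfee symbols}\label{CombiSection}

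A Durfee symbol lists the columns to the right of the Durfee square of a partition and the rows below it. In a $k$-marked symbol each entry also carries one of the labels $1,\dots,k$, subject to interlacing conditions. We refer to \cite{An} for these, since we only need the generating function. Put
\begin{equation*}
y(q):=\frac{q}{(1-q)^2},\qquad\text{so that}\qquad y\left(e^{-z}\right)=\frac{1}{4\sinh^2(z/2)}.
\end{equation*}
For $k\geq1$, Andrews \cite{An} proved that $\mathcal{D}_{k+1}(n)=\eta_{2k}(n)$ and that
\begin{equation}\label{rankgen}
\sum_{n=0}^{\infty}\eta_{2k}(n)\,q^n=P(q)\sum_{j=1}^{\infty}(-1)^{j-1}q^{\frac{j(3j-1)}{2}}\left(1+q^j\right)y\left(q^j\right)^k.
\end{equation}
The analogue for the crank is due to Garvan \cite{Ga}:
\begin{equation}\label{crankgen}
\sum_{n=0}^{\infty}\mu_{2k}(n)\,q^n=P(q)\sum_{j=1}^{\infty}(-1)^{j-1}q^{\frac{j(j-1)}{2}}\left(1+q^j\right)y\left(q^j\right)^k.
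\end{equation}

\begin{lemma}\label{edgelemma}
If $r\geq0$ is fixed and $k=n-r-1$, then $\eta_{2k}(n)\sim(2n)^r/r!$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The terms of (\ref{rankgen}) with $j\geq2$ are divisible by $q^{2k+5}$. For large $n$, therefore, $\eta_{2k}(n)$ is the coefficient of $q^r$ in $(1+q)P(q)(1-q)^{-2k}$. This coefficient is a polynomial in $k$ with leading term $(2k)^r/r!$.
\end{proof}

We also need two positive determinants. We use the convention that $c_m=0$ and $1/m!=0$ for $m<0$.

\begin{lemma}\label{schurlemma}
For $m\geq0$ and $d\geq1$ we have
\begin{equation*}
\det\left(c_{m+a-b}\right)_{0\leq a,b<d}>0,\qquad\det\left(\frac{1}{(m-a+b)!}\right)_{0\leq a,b<d}>0.
\end{equation*}
\end{lemma}

\begin{proof}
We have
\begin{equation*}
\sum_{m=0}^{\infty}c_mx^m=\frac{\pi\sqrt x}{\sin\left(\pi\sqrt x\right)}=\prod_{j=1}^{\infty}\left(1-\frac{x}{j^2}\right)^{-1}.
\end{equation*}
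By the Jacobi--Trudi identity (Chapter I of \cite{Ma}), the first determinant is the Schur function of the $d\times m$ rectangle, evaluated at $1,\frac14,\frac19,\dots$. The second is the exponential specialization of the same Schur function. It equals the number of standard tableaux of that shape divided by $(dm)!$.
\end{proof}

\section{An integral representation for $\eta_{2k}(n)$}\label{IntSection}

In this section $k\geq1$ and $r=n-k-1\geq1$, and $\rho$ and $V$ are given by (\ref{saddle}). The letter $c$ denotes a positive constant which may change from line to line. Define
\begin{equation*}
u:=1-\rho,\qquad L:=ru,\qquad\beta:=\frac{1+\rho}{u\sqrt V}.
\end{equation*}
We parametrize the circle of radius $\rho$ by
\begin{equation*}
q=\rho e^{i\theta},\qquad\theta=\frac{x}{\sqrt V},\qquad|x|\leq\pi\sqrt V,
\end{equation*}
and put
\begin{equation*}
\varphi(x):=\frac{P(q)}{P(\rho)}\left(\frac{1-\rho}{1-q}\right)^{2k}e^{-ir\theta}.
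\end{equation*}
The next lemma shows that the single parameter $L$ governs all ranges of $k$.

\begin{lemma}\label{saddlelemma}
The following estimates hold with absolute constants.
\begin{enumerate}
\item We have $L\asymp\rho\left(k+u^{-1}\right)$, $V\asymp Lu^{-2}$, and $\beta\asymp L^{-1/2}$. Moreover $L\gg\sqrt r$ and $V\ll L^3$.
\item We have $\varphi(x)=\exp\left(-\frac{x^2}{2}+O\left(|x|^3L^{-1/2}\right)\right)$.
\item We have $\varphi(x)\ll\exp\left(-c|x|^{2/3}\right)$. If $k\leq u^{-1}$, the same bound holds for $P(q)/P(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\nu=1,2,3$ let
\begin{equation*}
S_\nu:=\sum_{N\geq1}\left(2k+\sigma_1(N)\right)N^{\nu-1}\rho^N,
\end{equation*}
so that $S_1=r$ and $S_2=V$. For fixed $a\geq0$ we have $\sum_{N\geq1}N^a\rho^N\asymp\rho u^{-a-1}$. Since $\sum_{N\leq X}\sigma_1(N)\asymp X^2$, partial summation gives
\begin{equation*}
S_\nu\asymp\rho\left(k+u^{-1}\right)u^{-\nu}.
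\end{equation*}
The case $\nu=1$ is the estimate for $L$. Hence $S_\nu\asymp Lu^{-\nu}$, and the estimates for $V$ and $\beta$ follow.

If $\rho\leq\frac12$, then $L\geq\frac12$ and $u^{-1}\leq2$. If $\rho>\frac12$, then $L\gg u^{-1}$. So $u^{-1}\ll L$ in both cases. This gives $r=Lu^{-1}\ll L^2$ and $V\ll L^3$.

(2) Expanding the logarithm of the product and using (\ref{saddle}), we find
\begin{equation}\label{logphi}
\log\varphi(x)=\sum_{N\geq1}\frac{2k+\sigma_1(N)}{N}\,\rho^N\left(e^{iN\theta}-1-iN\theta\right).
\end{equation}
By Taylor's theorem this is $-\frac12V\theta^2+O\left(S_3|\theta|^3\right)$, and $S_3V^{-3/2}\asymp L^{-1/2}$.

(3) Put $v:=2\rho(1-\cos\theta)/u^2$, so that $|1-q|^2=u^2(1+v)$. Since $\sigma_1(N)\geq N$,
\begin{equation*}
-\log\frac{|P(q)|}{P(\rho)}\geq\sum_{N\geq1}\rho^N(1-\cos N\theta)=\frac{1+\rho}{2u}\cdot\frac{v}{1+v}.
\end{equation*}
We also have
\begin{equation*}
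-\log\left|\frac{1-\rho}{1-q}\right|^{2k}=k\log(1+v)\geq\frac{kv}{1+v}.
\end{equation*}
For $|\theta|\leq u$ we have $\rho\,\theta^2/u^2\ll v\leq1$, and $v$ increases with $|\theta|$ on $[0,\pi]$. Therefore
\begin{equation*}
\frac{v}{1+v}\gg\rho\min\left(\frac{\theta^2}{u^2},1\right).
\end{equation*}
Together with (1), these inequalities give $-\log|\varphi(x)|\gg\min\left(x^2,L\right)$. If $k\leq u^{-1}$, then $L\asymp\rho/u$, and the factor $P(q)/P(\rho)$ alone satisfies the same estimate. Finally $|x|\leq\pi\sqrt V\ll L^{3/2}$, so $\min\left(x^2,L\right)\gg|x|^{2/3}$ for $|x|\geq1$.
\end{proof}

For $j\geq1$ define
\begin{align*}
Y_j(x)&:=\frac{y\left(q^j\right)}{y(\rho)},\\
g_j(x)&:=(-1)^{j-1}\,\frac{q^{\frac{j(3j-1)}{2}}\left(1+q^j\right)}{\rho(1+\rho)}\cdot\frac{P(q)}{P(\rho)}\cdot Y_j(x)^k\,e^{-in\theta},
\end{align*}
and let
\begin{equation*}
\mathcal{M}:=\frac{(1+\rho)\,P(\rho)}{\rho^r\,u^{2k}\sqrt{2\pi V}}.
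\end{equation*}
We apply Cauchy's theorem to (\ref{rankgen}), with $k+s$ in place of $k$, on the circle $|q|=\rho$. For every integer $s\geq0$ this gives
\begin{equation}\label{cauchy}
\eta_{2(k+s)}(n)=\mathcal{M}\,y(\rho)^s\sum_{j=1}^{\infty}\int g_j(x)\,Y_j(x)^s\,\frac{dx}{\sqrt{2\pi}}.
\end{equation}
Here and below, integrals without limits run over $|x|\leq\pi\sqrt V$. Note that the radius does not depend on $s$.

\begin{lemma}\label{limitlemma}
Consider a sequence of pairs $(k,n)$ along which $r\to\infty$. All limits below are taken for fixed $j$, $x$, and $x'$.
\begin{enumerate}
\item For all $j\geq1$ we have
\begin{equation*}
|Y_j(x)|\leq j^{-2},\qquad|g_j(x)|\leq j^{-2k},\qquad\left|Y_j(x)-Y_j(x')\right|\leq\beta\,|x-x'|.
\end{equation*}
\item For $j=1$ we have
\begin{equation}\label{dominate}
g_j(x)\ll j^{-2k}\exp\left(-c|x|^{2/3}\right)
\end{equation}
and
\begin{equation}\label{limits}
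\begin{gathered}
j^{2k}g_j(x)\to(-1)^{j-1}e^{-\frac{x^2}{2}},\qquad Y_j(x)\to j^{-2},\\
\frac{Y_j(x)-Y_j(x')}{\beta}\to\frac{i(x-x')}{j^2}.
\end{gathered}
\end{equation}
\item If $k=O(\log n)$, then $\beta^2\asymp n^{-1/2}$, the bound (\ref{dominate}) holds uniformly in $j$ for large $n$, and (\ref{limits}) holds for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\rho=e^{-t}$. The series $y$ has nonnegative coefficients, and $\sinh(jt/2)\geq j\sinh(t/2)$. Hence $\left|y\left(q^j\right)\right|\leq y\left(\rho^j\right)\leq j^{-2}y(\rho)$. It follows that
\begin{equation}\label{gbound}
|g_j(x)|\leq j^{-2k}\,\frac{|P(q)|}{P(\rho)}\leq j^{-2k}.
\end{equation}
Differentiating, we find
\begin{equation}\label{derivative}
Y_j'(x)=\frac{ij}{\sqrt V}\cdot\frac{1+q^j}{1-q^j}\,Y_j(x).
\end{equation}
Since $\left|1-q^j\right|\geq u$, this is at most $\beta$ in absolute value.

(2) We have $g_1(x)=\frac{1+q}{1+\rho}\,\varphi(x)$, so (\ref{dominate}) follows from Lemma \ref{saddlelemma}. By the same lemma $L\to\infty$. For bounded $x$ we thus have $\theta\ll uL^{-1/2}=o(u)$, and the three quotients
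\begin{equation*}
\frac{q}{\rho},\qquad\frac{1+q}{1+\rho},\qquad\frac{1-q}{1-\rho}
\end{equation*}
tend to $1$. Therefore $g_1(x)\to e^{-x^2/2}$, $Y_1(x)\to1$, and $Y_1'(x)/\beta\to i$, all locally uniformly in $x$.

(3) Now $r\sim n$, and the relation $r\asymp\rho\left(k+u^{-1}\right)u^{-1}$ forces $u\asymp n^{-1/2}$. Thus $L\asymp\sqrt n$ and $\beta^2\asymp n^{-1/2}$. Moreover $k\leq u^{-1}$ for large $n$, so (\ref{dominate}) follows from (\ref{gbound}) and Lemma \ref{saddlelemma} (3).

Let $j$ be fixed and $x$ bounded, and write $q=e^{-z}$ with $z=t-i\theta$. Then $z\sim t\sim u$, and $y\left(q^j\right)=(jz)^{-2}\left(1+O(1/n)\right)$. This gives $Y_j(x)\to j^{-2}$ and
\begin{equation*}
\left(\frac{Y_j(x)}{Y_1(x)}\right)^k=j^{-2k}\left(1+O\left(\frac kn\right)\right).
\end{equation*}
Since $q\to1$, we get $j^{2k}g_j(x)/g_1(x)\to(-1)^{j-1}$. Finally $j\,\frac{1+q^j}{1-q^j}\sim\frac2z\sim\frac{1+\rho}{u}$. So (\ref{derivative}) shows that $Y_j'(x)/\beta\to i/j^2$ locally uniformly.
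\end{proof}

\section{Proof of Theorem \ref{asymptheorem}}\label{AsympSection}

It suffices to show that every sequence of pairs $(k,n)$ with $n\to\infty$ has a subsequence along which the formula holds. We may therefore assume that we are in one of the following cases.
\begin{enumerate}
\item[(A)] The number $r$ is constant.
\item[(B)] We have $k=O(\log n)$.
\item[(C)] We have $r\to\infty$ and $k/\log n\to\infty$.
\end{enumerate}

In case (A), equation (\ref{saddle}) gives $\rho\leq r/(2k)$, and then $2k\rho\to r$. Hence $V\to r$, $P(\rho)\to1$, and $u^{-2k}\to e^r$. Since $c_k\to2$, the right-hand side in the theorem is asymptotic to $(2k)^r/r!$. The claim follows from Lemma \ref{edgelemma}.

In the other two cases $r\to\infty$, and by Stirling's formula the claim becomes $\eta_{2k}(n)\sim\frac{c_k}{2}\mathcal{M}$. We have $\frac{c_k}{2}=\sum_{j\geq1}(-1)^{j-1}j^{-2k}\geq\frac34$. By (\ref{cauchy}) it is thus enough to show that
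\begin{equation}\label{goal}
\sum_{j=1}^{\infty}\left(\int g_j(x)\,\frac{dx}{\sqrt{2\pi}}-\frac{(-1)^{j-1}}{j^{2k}}\right)\to0.
\end{equation}
In case (B), Lemma \ref{limitlemma} (3) and dominated convergence show that each term tends to $0$, and that the $j$th term is $O\left(j^{-2}\right)$. This proves (\ref{goal}). In case (C), the term $j=1$ tends to $0$ by Lemma \ref{limitlemma} (2). Since $V\ll L^3\leq n^3$, Lemma \ref{limitlemma} (1) gives
\begin{equation}\label{tail}
\sum_{j\geq2}\int|g_j(x)|\,dx\ll4^{-k}n^{3/2},
\end{equation}
which is smaller than any power of $n$. So (\ref{goal}) holds here as well. \qed

\begin{proof}[Proof of Corollary \ref{asympcorollary}]
(1) Write $\rho=e^{-t}$, and put $t_0:=\pi/\sqrt{6n}$ and $B:=nt_0$. Since $k=o\left(\sqrt n\right)$ and $\sum_{N\leq X}\sigma_1(N)\sim\frac{\pi^2}{12}X^2$, equation (\ref{saddle}) gives
\begin{equation*}
t\sim t_0,\qquad V\sim\frac{\pi^2}{3t_0^3}.
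\end{equation*}
The same equation says that $t$ minimizes the convex function
\begin{equation*}
\Phi(\tau):=\log\left(P\left(e^{-\tau}\right)y\left(e^{-\tau}\right)^ke^{(n-1)\tau}\right),
\end{equation*}
and we have $\mathcal{M}=(1+\rho)e^{\Phi(t)}/\sqrt{2\pi V}$.

The transformation law of $P$ gives $\log P\left(e^{-\tau}\right)=\frac{\pi^2}{6\tau}+\frac12\log\frac{\tau}{2\pi}+O(\tau)$. For $\tau=t_0e^v$ with $v=o(1)$, it follows that
\begin{equation*}
\Phi(\tau)=\frac12\log\frac{t_0}{2\pi}-2k\log t_0+2B\cosh v-2kv+o(1).
\end{equation*}
The function $2B\cosh v-2kv$ is smallest where $\sinh v=k/B$. Its value there is $2B-k^2/B+O\left(k^4/B^3\right)$, and $k^4/B^3\to0$. Both this minimum and that of $\Phi$ are attained at points with $v=o(1)$. Therefore
\begin{equation*}
\frac{\mathcal{M}}{2}\sim t_0^{-2k}\,e^{-k^2/B}\cdot\frac{\sqrt{t_0}\,e^{2B}}{2\pi\sqrt V}.
\end{equation*}
The last factor is asymptotic to $p(n)$ by (\ref{HR}).

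(2) From $2k\rho/u\leq r$ we see that $\rho$ stays away from $1$. So (\ref{saddle}) reads $2k\rho/u=r+O(1)$. With $\rho_0:=r/(r+2k)$ this gives
\begin{equation*}
\rho=\rho_0+O(1/n),\qquad\rho_0\to\frac{1-\alpha}{1+\alpha},\qquad V\sim\frac{r(r+2k)}{2k}.
\end{equation*}
The logarithm of $\rho^{-r}(1-\rho)^{-2k}$ is stationary at $\rho_0$, and its second derivative is $O(n)$. We may therefore replace $\rho$ by $\rho_0$ in $\mathcal{M}$. By Stirling's formula,
\begin{equation*}
\frac{\rho_0^{-r}(1-\rho_0)^{-2k}}{\sqrt{2\pi V}}\sim\binom{r+2k-1}{r}=\binom{n+k-2}{2k-1}.
\end{equation*}

(3) By (\ref{crankgen}), formula (\ref{cauchy}) holds for $\rho\,\mu_{2k}(n)$ if the factor $q^{j(3j-1)/2}/\rho$ in $g_j$ is replaced by $q^{j(j-1)/2}$. The new factor is bounded by $1$, equals $1$ for $j=1$, and tends to $1$ for each $j$ in case (B). So the proof of Theorem \ref{asymptheorem} in cases (B) and (C) applies unchanged. Finally
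\begin{equation*}
\frac{2k\rho}{u}\leq r\ll\frac ku+\frac{1}{u^2},
\end{equation*}
which shows that $\rho\to1$ if and only if $k=o(n)$.
\end{proof}

\section{Proof of Theorems \ref{concavetheorem} and \ref{signtheorem}}\label{DetSection}

Fix $d$. Implied constants may now depend on $d$. As before we argue along sequences with $n\to\infty$, and we pass to subsequences freely. We begin with the two edges of the triangle.

\begin{lemma}\label{edgedet}
If $k\geq0$ is fixed, or if $n-k\geq d$ is fixed, then $\Delta_d(k,n)>0$ for large $n$.
\end{lemma}

\begin{proof}
Suppose first that $k$ is fixed, and put $m:=k+d-1$. By Corollary \ref{asympcorollary} (1) and $c_0=1$, the $(a,b)$ entry of the determinant is
\begin{equation*}
p(n)\left(\frac{6n}{\pi^2}\right)^{m+a-b}\left(c_{m+a-b}+o(1)\right).
\end{equation*}
If instead $m:=n-k-d$ is fixed, then by Lemma \ref{edgelemma} this entry is
\begin{equation*}
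(2n)^{m-a+b}\left(\frac{1}{(m-a+b)!}+o(1)\right).
\end{equation*}
In both cases we remove positive factors from the rows and columns and apply Lemma \ref{schurlemma}.
\end{proof}

From now on assume that $k\geq1$ and $r\to\infty$. Reversing the order of the columns turns $\Delta_d(k,n)$ into the Hankel determinant with entries $\eta_{2(k+a+b)}(n)$. By (\ref{cauchy}),
\begin{equation}\label{hankel}
\Delta_d(k,n)=(-1)^{\frac{d(d-1)}{2}}\,\mathcal{M}^d\,y(\rho)^{d(d-1)}\,H,
\end{equation}
where
\begin{equation*}
H:=\det\left(\sum_{j\geq1}\int g_j(x)\,Y_j(x)^{a+b}\,\frac{dx}{\sqrt{2\pi}}\right)_{0\leq a,b<d}.
\end{equation*}
We expand $H$ by multilinearity and symmetrize in the variables. This gives Heine's formula
\begin{equation}\label{heine}
H=\frac{1}{d!}\sum_{j_1,\dots,j_d\geq1}\int\cdots\int\prod_{a<b}\left(Y_{j_a}(x_a)-Y_{j_b}(x_b)\right)^2\prod_{a=1}^{d}g_{j_a}(x_a)\,\frac{dx_a}{\sqrt{2\pi}}.
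\end{equation}
Everything converges absolutely by Lemma \ref{limitlemma} (1).

Let $\mathbf{m}=(m_1,m_2,\dots)$ be a sequence of nonnegative integers with sum $d$. Denote by $H_{\mathbf{m}}$ the part of (\ref{heine}) in which each value $j$ occurs exactly $m_j$ times among $j_1,\dots,j_d$. We attach to $\mathbf{m}$ the set of $d$ cells
\begin{equation*}
C(\mathbf{m}):=\left\{(j,s):0\leq s<m_j\right\},
\end{equation*}
and we put
\begin{equation*}
W(\mathbf{m}):=\prod_{(j,s)\in C(\mathbf{m})}j^{-2k}\beta^{2s},\qquad
\varepsilon(\mathbf{m}):=\prod_{(j,s)\in C(\mathbf{m})}(-1)^{j-1+s}.
\end{equation*}

\begin{lemma}\label{termlemma}
There are constants $K(\mathbf{m})>0$ such that the following hold.
\begin{enumerate}
\item If $k=O(\log n)$, then $H_{\mathbf{m}}\ll W(\mathbf{m})$ uniformly in $\mathbf{m}$, and for each fixed $\mathbf{m}$
\begin{equation}\label{termasymp}
H_{\mathbf{m}}\sim\varepsilon(\mathbf{m})\,K(\mathbf{m})\,W(\mathbf{m}).
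\end{equation}
\item If $k/\log n\to\infty$, then $\Delta_d(k,n)>0$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use Lemma \ref{limitlemma}. In (\ref{heine}), a pair with $j_a=j_b$ contributes a factor of modulus at most $\beta^2(x_a-x_b)^2$, and any other pair contributes at most $4$. For each $j$ the number of pairs of the first kind is $\binom{m_j}{2}=\sum_{s<m_j}s$. By (\ref{dominate}), the integrand divided by $W(\mathbf{m})$ is therefore
\begin{equation*}
\ll\prod_{a<b}\left(4+(x_a-x_b)^2\right)\prod_{a=1}^{d}\exp\left(-c|x_a|^{2/3}\right).
\end{equation*}
This function is integrable over $\R^d$ and does not depend on $\mathbf{m}$, which proves the bound.

We may now pass to the limit by dominated convergence, using (\ref{limits}). Each factor $g_j$ contributes the sign $(-1)^{j-1}$, and each pair with $j_a=j_b$ contributes the sign $i^2=-1$. The product of these signs is $\varepsilon(\mathbf{m})$. We obtain (\ref{termasymp}) with
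\begin{equation*}
K(\mathbf{m})=\prod_{j<l}\left(\frac{1}{j^2}-\frac{1}{l^2}\right)^{2m_jm_l}\prod_{j\geq1}\frac{G(m_j)}{j^{2m_j(m_j-1)}},
\end{equation*}
where $G(0):=1$ and, for $m\geq1$,
\begin{equation*}
G(m):=\frac{1}{m!}\int_{\R^m}\prod_{a<b}(x_a-x_b)^2\prod_{a=1}^{m}e^{-\frac{x_a^2}{2}}\,\frac{dx_a}{\sqrt{2\pi}}>0.
\end{equation*}

(2) The term $\mathbf{m}=(d,0,0,\dots)$ involves only $j=1$. By Lemma \ref{limitlemma} (2), the argument just given applies to it and shows that it is asymptotic to
\begin{equation*}
(-1)^{\frac{d(d-1)}{2}}G(d)\,\beta^{d(d-1)}.
\end{equation*}
Here $\beta\asymp L^{-1/2}\geq n^{-1/2}$. By (\ref{tail}) and (\ref{dominate}) for $j=1$, all other terms together are $O\left(4^{-k}n^{3/2}\right)$. This is smaller than any power of $n$, and the claim follows from (\ref{hankel}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{concavetheorem}]
We must show that $\Delta_2(k,n)>0$ for $0\leq k\leq n-2$ and large $n$. Suppose that there is a sequence of counterexamples with $n\to\infty$. By Lemma \ref{edgedet} and Lemma \ref{termlemma} (2), we may assume that $k\to\infty$ and $k=O(\log n)$.

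Both $\mathbf{m}=(2,0,0,\dots)$ and $\mathbf{m}=(1,1,0,\dots)$ have $\varepsilon(\mathbf{m})=-1$. Their constants $K(\mathbf{m})$ are $1$ and $\frac{9}{16}$. Every other term has $j_1j_2\geq3$, so these terms contribute $O\left(9^{-k}\right)$ in total. By Lemma \ref{termlemma} (1),
\begin{equation*}
-H\sim\beta^2+\frac{9}{16}\,4^{-k}.
\end{equation*}
By (\ref{hankel}) this gives $\Delta_2(k,n)>0$, a contradiction.

It remains to locate the maximum. If $k/n\to\alpha\in(0,1)$, then Corollary \ref{asympcorollary} (2) gives
\begin{equation*}
\frac{\eta_{2k+2}(n)}{\eta_{2k}(n)}\to\frac{1-\alpha^2}{4\alpha^2}.
\end{equation*}
The limit is greater than $1$ for $\alpha<1/\sqrt5$ and less than $1$ for $\alpha>1/\sqrt5$. Since the quotients decrease with $k$, the maximum occurs at $k\sim n/\sqrt5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signtheorem}]
We first show that for each fixed $e\geq0$ and all $k\geq1$, $n\geq4$,
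\begin{equation}\label{weighttail}
\sum_{i>e}w_i\ll_e w_{e+1}.
\end{equation}
The complement of $\Lambda_e$ has at most $e+1$ minimal cells $(j_0,s_0)$ for the coordinatewise order. Each of them has $j_0\leq e+1$ and weight at most $w_{e+1}$. The cells $(j,s)$ with $j\geq j_0$ and $s\geq s_0$ have total weight at most
\begin{equation*}
2\,w(j_0,s_0)\sum_{j\geq j_0}\left(\frac{j_0}{j}\right)^2\ll_e w_{e+1}.
\end{equation*}
This proves (\ref{weighttail}).

If the theorem is false, there is a sequence of counterexamples with $n\to\infty$ and $w_{d+1}/w_d\to0$. There are only finitely many diagrams with $d$ cells, so we may assume that $\Lambda_d$ is constant.

Suppose that $k/\log n\to\infty$. Then $\Lambda_d=\{(1,s):0\leq s<d\}$, and the asserted sign is $+1$. This is correct by Lemma \ref{edgedet} if $n-k$ is constant, and by Lemma \ref{termlemma} (2) if $n-k\to\infty$.

We may thus assume that $k=O(\log n)$. Then $\beta^2\asymp n^{-1/2}$, so $W(\mathbf{m})$ is comparable to the product of the weights of the cells in $C(\mathbf{m})$. Let $\mathbf{m}_0$ be the sequence with $C(\mathbf{m}_0)=\Lambda_d$. For any other $\mathbf{m}$, the weights of the cells in $C(\mathbf{m})$ are $w_{i_1},\dots,w_{i_d}$ with $i_1<\dots<i_d$ and $i_d>d$. These indices determine $\mathbf{m}$, and $i_a\geq a$. By Lemma \ref{termlemma} (1) and (\ref{weighttail}),
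\begin{equation*}
\sum_{\mathbf{m}\neq\mathbf{m}_0}|H_{\mathbf{m}}|\ll\left(\prod_{a=1}^{d-1}\sum_{i\geq a}w_i\right)\sum_{i>d}w_i\ll w_1\cdots w_{d-1}\,w_{d+1}=o\left(W(\mathbf{m}_0)\right).
\end{equation*}
Hence $H\sim\varepsilon(\mathbf{m}_0)K(\mathbf{m}_0)W(\mathbf{m}_0)$. By (\ref{hankel}), $\Delta_d(k,n)$ has the asserted sign for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{signcorollary}]
By Lemma \ref{edgedet} we may assume that $k\to\infty$. Call the three ranges of $k/\log n$ in the statement lower, middle, and upper. In each of them we list the three largest weights and the weights of the minimal cells outside $\Lambda_3$.
\begin{equation*}
\begin{array}{l|l|l|c}
\text{range}&\text{weights of }\Lambda_3&\text{minimal outside cells}&\sum_{\Lambda_3}(j-1+s)\\ \hline
\text{lower}&1,\ 4^{-k},\ 9^{-k}&n^{-1/2},\ 16^{-k}&3\\
\text{middle}&1,\ 4^{-k},\ n^{-1/2}&9^{-k},\ 4^{-k}n^{-1/2},\ n^{-1}&2\\
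\text{upper}&1,\ n^{-1/2},\ n^{-1}&4^{-k},\ n^{-3/2}&3
\end{array}
\end{equation*}
We have $9^{-k}=n^{-1/2}$ exactly at $k=\log n/\log81$, and $4^{-k}=n^{-1}$ exactly at $k=\log n/\log4$. So in each row, every weight in the third column is of smaller order than every weight in the second. Thus $w_4/w_3\to0$, and Theorem \ref{signtheorem} gives the signs $+$, $-$, and $+$.
\end{proof}

\end{document}
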